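# Parsimonious proofs and non-uniform complexity: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acclavio, Curzi and Guerrieri characterise $\mathbf{FP}$ and $\mathbf{FP}/\mathsf{poly}$ by four systems of second-order parsimonious linear logic, two of them non-wellfounded. We give a short, self-contained proof that treats the four systems together. For soundness we eliminate cuts by decreasing rank, with one cubic count per rank. For completeness we iterate a sweep over a tape and verify the program in the relational model. We also show that the original statement needs a correction: in general, outputs must be padded.

## 1. Introduction

A *non-wellfounded proof* is a possibly infinite proof tree subject to a global correctness condition. Read as a program, it has a finite description when the tree is regular. Curzi and Das used regular proofs to characterise the polynomial-time functions $\mathbf{FP}$ [5]. By weakening regularity they also captured $\mathbf{FP}/\mathsf{poly}$, where the machine receives polynomial advice [6].

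*Parsimonious logic* offers another approach. It reads the modality $!$ of linear logic as a type of streams [10], and Mazza and Terui used it to capture $\mathbf P/\mathsf{poly}$ [11]. Acclavio, Curzi and Guerrieri brought the two approaches together [1, 2]. The main theorem of [1] says that $\mathsf{wrPLL}^\infty_{2\ell}$ and $\mathsf{nuPLL}_{2\ell}$ characterise $\mathbf{FP}/\mathsf{poly}$, and that $\mathsf{rPLL}^\infty_{2\ell}$ and $\mathsf{PLL}_{2\ell}$ characterise $\mathbf{FP}$.

Their soundness proof tracks exponential flows and their residues through a two-phase rewriting strategy, and then estimates truncations. Their completeness proof passes through two type systems, subject reduction, a translation into sequent calculus, and compression of transfinite reduction sequences.

**Contributions.** We prove the characterisation without this machinery. From [1] we assume only the definitions.

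> **Theorem 1.1.** Let $\mathsf X$ be $\mathsf{wrPLL}^\infty_{2\ell}$ or $\mathsf{nuPLL}_{2\ell}$ and $\mathbf C=\mathbf{FP}/\mathsf{poly}$, or let $\mathsf X$ be $\mathsf{rPLL}^\infty_{2\ell}$ or $\mathsf{PLL}_{2\ell}$ and $\mathbf C=\mathbf{FP}$. Let $f\colon(\{0,1\}^*)^k\to\{0,1\}^*$.
>
> 1. If $f$ is representable in $\mathsf X$, then $f\in\mathbf C$.
> 2. If $f\in\mathbf C$ and $|f(\vec x)|=q(|\vec x|)$ for a polynomial $q$, then $f$ is representable in $\mathsf X$.
> 3. In general, $f\in\mathbf C$ if and only if the padded function $\vec x\mapsto f(\vec x)\,1\,0^{\,q(|\vec x|)-|f(\vec x)|}$ is representable in $\mathsf X$ for some polynomial bound $q$ on its output length.

Item 3 follows at once from the other two.

Completeness is stated in [1] without padding, and **in that form it is false**. With the string encoding used there, the function that deletes all zeros is not representable (Proposition 4.5). The construction in [1] returns the whole tape, blanks included, so it too produces a padded output. Padding is our only change to the statement.

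The proof has three ingredients.

- *One invariant for all four systems.* A relational semantics with lists replaces confluence and all simulation results. Experiments are due to Girard [8], and their use as a termination measure follows [7]. A relational model with multisets for the propositional systems appears in [2].
- *A count in place of exponential flows.* Bounding parsimonious computation by the nesting of exponentials in types goes back to [10, 11]. Our observation is that, if one absorption rule may act on several formulas, then popping a stream merely moves that rule downwards. This gives the bound directly.
- *A small program.* A machine step is one sweep applying a local rule, as in the Cook–Levin theorem [3]. Polynomial clocks come from the classical method of finite differences. Finite data are handled as by Mairson and Terui [9], and the final normalisation is a form of free-cut elimination [4].

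**Outline of the paper.** Section 2 recalls the definitions and Section 3 introduces the semantics. Section 4 proves soundness and the need for padding. Section 5 proves completeness.

## 2. Preliminary notions

### 2.1. The proof systems

Formulas are given by
$$A::=X\mid X^\perp\mid 1\mid\bot\mid A\otimes A\mid A⅋A\mid{!A}\mid{?A}\mid\forall X.A\mid\exists X.A,$$
with De Morgan negation and $A\multimap B=A^\perp⅋B$. A formula is *linear* if it contains neither $!$ nor $?$. Sequents are finite sets of formula occurrences. All systems have the rules
$$\frac{}{A,A^\perp}\,\mathsf{ax}\qquad\frac{\Gamma,A\quad A^\perp,\Delta}{\Gamma,\Delta}\,\mathsf{cut}\qquad\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\otimes B}\,\otimes\qquad\frac{\Gamma,A,B}{\Gamma,A⅋B}\,⅋\qquad\frac{}{1}\,1\qquad\frac{\Gamma}{\Gamma,\bot}\,\bot$$
$$\frac{\Gamma,A}{\Gamma,\forall X.A}\,\forall\qquad\frac{\Gamma,A[L/X]}{\Gamma,\exists X.A}\,\exists\qquad\frac{\Gamma}{\Gamma,?A}\,{?\mathsf w}\qquad\frac{\Gamma,A,?A}{\Gamma,?A}\,{?\mathsf b}$$
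where $X$ is not free in $\Gamma$ in the rule $\forall$, and $L$ is linear. The last two rules are *weakening* and *absorption*. Each system adds one *promotion* rule:
$$\frac{\Gamma,A}{?\Gamma,!A}\,\mathsf{fp}\qquad\frac{\Gamma,A\quad\Gamma,A\quad\cdots}{?\Gamma,!A}\,\mathsf{ibp}\qquad\frac{\Gamma,A\quad\ ?\Gamma,!A}{?\Gamma,!A}\,\mathsf{cp}$$
The rule $\mathsf{ibp}$ takes a sequence of derivations, only finitely many of them distinct. The formulas in the conclusion of a promotion are its *doors*, and the rule *acts on* all of them.

A formula in a premise, unless it is cut, *descends* to a formula of the conclusion: itself, the principal formula, or the corresponding door. We use this word transitively.

$\mathsf{PLL}_{2\ell}$ and $\mathsf{nuPLL}_{2\ell}$ consist of the wellfounded derivations using $\mathsf{fp}$ and $\mathsf{ibp}$, respectively. We regard $\mathsf{fp}$ as $\mathsf{ibp}$ with equal premises. A *coderivation* is a possibly infinite proof tree using $\mathsf{cp}$. A *thread* follows a $!$-formula upwards through contexts and into right premises of $\mathsf{cp}$.

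**Definition 2.1.** A coderivation belongs to $\mathsf{wrPLL}^\infty_{2\ell}$ if it is:

- *progressing*: each infinite branch eventually follows a thread that crosses infinitely many $\mathsf{cp}$;
- *finitely expandable*: each branch has finitely many cuts and absorptions;
- *weakly regular*: only finitely many distinct sub-coderivations occur as left premises of $\mathsf{cp}$.

It belongs to $\mathsf{rPLL}^\infty_{2\ell}$ if it is also *regular*, that is, has finitely many distinct sub-coderivations.

The *box* with *calls* $\mathcal D_i$ is $\langle\mathcal D_0,\mathcal D_1,\dots\rangle=\mathsf{cp}(\mathcal D_0,\mathsf{cp}(\mathcal D_1,\dots))$. The *unfolding* of a derivation replaces each promotion by the corresponding box. A derivation has finitely many distinct subderivations, and each infinite branch of its unfolding ends in the rightmost branch of a box. So unfolding maps $\mathsf{nuPLL}_{2\ell}$ into $\mathsf{wrPLL}^\infty_{2\ell}$, and $\mathsf{PLL}_{2\ell}$ into $\mathsf{rPLL}^\infty_{2\ell}$.

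The *rank* of a formula is its maximal nesting of exponentials. The rank of a cut is that of its cut formulas. Linearity of $L$ in the rule $\exists$ has two consequences.

- **(L1)** Substituting witnesses for variables preserves ranks, and a formula has rank at most that of its descendants.
- **(L2)** If the end-sequent contains no $!$, neither does any sequent that has no cut below it.

### 2.2. Cut elimination

The *principal* steps on coderivations are as follows, up to the order of the premises of a cut:
$$\begin{aligned}
\mathsf{cut}(\mathsf{ax},\mathcal E)&\to\mathcal E\\
\mathsf{cut}(1,\bot(\mathcal E))&\to\mathcal E\\
\mathsf{cut}(\otimes(\mathcal D,\mathcal D'),⅋(\mathcal E))&\to\mathsf{cut}(\mathcal D',\mathsf{cut}(\mathcal D,\mathcal E))\\
\mathsf{cut}(\forall(\mathcal D),\exists(\mathcal E))&\to\mathsf{cut}(\mathcal D[L/X],\mathcal E)\\
\mathsf{cut}(\mathsf{cp}(\mathcal D,\mathcal D'),{?\mathsf w}(\mathcal E))&\to{?\mathsf w}^\Gamma(\mathcal E)&&\text{(erase)}\\
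\mathsf{cut}(\mathsf{cp}(\mathcal D,\mathcal D'),{?\mathsf b}(\mathcal E))&\to{?\mathsf b}^\Gamma(\mathsf{cut}(\mathcal D',\mathsf{cut}(\mathcal D,\mathcal E)))&&\text{(pop)}\\
\mathsf{cut}(\mathsf{cp}(\mathcal D,\mathcal D'),\mathsf{cp}(\mathcal E,\mathcal E'))&\to\mathsf{cp}(\mathsf{cut}(\mathcal D,\mathcal E),\mathsf{cut}(\mathcal D',\mathcal E'))&&\text{(zip)}
\end{aligned}$$
The displayed rules act on the cut formulas. The superscript $\Gamma$ means one rule for each $?$-door of the promotion.

The steps for $\mathsf{fp}$ and $\mathsf{ibp}$ are obtained by reading these rules as boxes, with two differences. The two cuts produced by a pop come in the opposite order, and a zip cuts all pairs of corresponding premises at once.

A *commutative* step moves a cut above a rule that has the cut formula in its context and is neither a cut nor a promotion.

### 2.3. Representability and complexity classes

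Let $\mathbf B=\forall X.\,X\otimes X\multimap X\otimes X$. The *Boolean constants* $\underline1$ and $\underline0$ are its cut-free derivations with atomic axioms, the identity and the exchange. Let
$$\mathbf S[A]={!(\mathbf B\multimap A\multimap A)}\multimap A\multimap A,\qquad\mathbf S=\forall X.\,\mathbf S[X].$$
A word $w=b_1\cdots b_m$ is encoded by a derivation $\underline w$ of $\mathbf S[A]$. From the root upwards it has:

- two rules $⅋$;
- $m$ absorptions, yielding in this order copies $F_1,\dots,F_m$ of $\mathbf B\otimes(A\otimes A^\perp)$;
- one weakening;
- the derivation $T_1$, where $T_i=\otimes(\underline{b_i},\otimes(T_{i+1},\mathsf{ax}))$ introduces $F_i$, and $T_{m+1}=\mathsf{ax}$.

For the type $\mathbf S$, add a rule $\forall$ at the root. Application is $\mathcal D\,\mathcal E=\mathsf{cut}(\mathcal D,\otimes(\mathcal E,\mathsf{ax}))$.

**Definition 2.2 (Representability).** A (co)derivation $\mathcal D$ of $\mathbf S[A_1]\multimap\cdots\multimap\mathbf S[A_k]\multimap\mathbf S$, for any formulas $A_i$, *represents* $f$ if $\mathcal D\,\underline{x_1}\cdots\underline{x_k}\to^*\underline{f(\vec x)}$ for all $\vec x$.

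These are the encodings used in the soundness and completeness proofs of [1].

Polynomials have coefficients in $\mathbb N$, and $|\vec x|$ is the total length of $\vec x$. A function $f$ is in $\mathbf{FP}/\mathsf{poly}$ if $f(\vec x)=f'(a_{|\vec x|},\vec x)$ for some $f'\in\mathbf{FP}$ and *advice* words $a_n$ of polynomially bounded length.

## 3. Relational semantics

This section defines the invariant used in both halves of the proof. *Points* are given by $a::=\xi\mid *\mid(a,a)$, where $\xi$ ranges over an infinite set of atoms. We write $[a_1,\dots,a_m]$ for $(a_1,(\dots,(a_m,*)))$.

**Definition 3.1 (Experiments).** An *experiment* of a coderivation visits a finite part of it, starting at the root, and assigns a point to each formula in that part. Context formulas keep their points, and:

- the two formulas of an axiom or of a cut get the same point;
- the formula introduced by $1$, $\bot$ or $?\mathsf w$ gets $*$;
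- the principal formula of $\otimes$, $⅋$ or $?\mathsf b$ gets the pair of the points of the two active formulas;
- the rules $\forall$ and $\exists$ leave the point unchanged;
- at a $\mathsf{cp}$, either the experiment *stops* and all doors get $*$, or each door gets the pair of the corresponding points in the left and right premises.

The premises of a visited rule are visited unless the experiment stops there. The *weight* of an experiment is the pair (number of visited $\mathsf{cp}$, number of visited rules), ordered lexicographically.

The experiments of a derivation are those of its unfolding. Let $[\![\mathcal D]\!]$ be the set of assignments that experiments give to the conclusion of $\mathcal D$. Write $\mathcal D\approx\mathcal E$ if the conclusions agree and $[\![\mathcal D]\!]=[\![\mathcal E]\!]$. This relation is a congruence. Since experiments are finite, it also allows all calls of a box to be replaced at once.

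A rule is *exposed* if there is no promotion below it.

**Lemma 3.2 (Invariance).**

1. Cut elimination steps preserve $[\![\cdot]\!]$. So do permutations of independent rules other than promotions.
2. A step at an exposed cut turns each experiment into one of the same weight if the step is commutative, and into one of smaller weight if it is principal.

*Proof.* Permutations, including commutative steps, do not alter the constraints on points. Neither does substitution, since points do not depend on formulas. The axiom and unit cases are immediate. The $\otimes/⅋$ case holds because two pairs are equal exactly when their components are.

A pair is never $*$. So in an erase redex the experiment must stop at the $\mathsf{cp}$, which gives $*$ to every door, just as the weakenings do. In a pop redex it must continue, which gives pairs to the doors, just as the absorptions do. In a zip redex it stops at both rules $\mathsf{cp}$ or at neither. In each case the constraints on the two sides of the step are equivalent. Repeating the last argument along two boxes handles the zip of $\mathsf{fp}$ and $\mathsf{ibp}$.

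Each exponential step removes a visited $\mathsf{cp}$. Each other principal step keeps the visited $\mathsf{cp}$ and lowers the number of visited rules. ∎

For a finite derivation without cuts or promotions, an experiment is a free choice of one point per axiom. Choosing distinct atoms gives an assignment to the conclusion that we call its *pattern*. The semantics consists of all substitution instances of the pattern. Hence **two such derivations that are equivalent have the same pattern**, up to renaming atoms.

The pattern of $\underline{b_1\cdots b_m}$ is
$$\big(\,[(\beta_1,(\xi_1,\xi_0)),\dots,(\beta_m,(\xi_m,\xi_{m-1}))],\ (\xi_m,\xi_0)\,\big),\tag{1}$$
where $\beta_i$ is $((\eta_i,\zeta_i),(\eta_i,\zeta_i))$ if $b_i=1$, and $((\eta_i,\zeta_i),(\zeta_i,\eta_i))$ if $b_i=0$. The word can be read off it.

## 4. Soundness

By Lemma 3.2, we may compute a represented function by any transformations that preserve $\approx$. We first describe coderivations by finite data, and then normalise those data. Throughout this section, fix $\mathcal D\in\mathsf{wrPLL}^\infty_{2\ell}$.

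### 4.1. Finite presentations

The following decomposition is essentially that of [1, 2].

**Lemma 4.1 (Decomposition).** There is a finite set $\mathfrak B$ of boxes, each with a positive integer *level*, such that:

1. $\mathcal D$ and all calls of these boxes are finite trees of rules whose leaves are $\mathsf{ax}$, $1$ or boxes in $\mathfrak B$;
2. each box has finitely many distinct calls, and the boxes at their leaves have lower level.

If $\mathcal D$ is regular, the sequence of calls of each box is eventually periodic.

*Proof.* On an infinite branch, choose a $\mathsf{cp}$ on its thread above all cuts and absorptions. From there on, the branch takes right premises at each $\mathsf{cp}$, and its sequents have the form $?\Gamma,!A$. Only $?\mathsf w$ and $\mathsf{cp}$ can occur, and $?\mathsf w$ shortens the sequent. So the branch ends in the rightmost branch of a box.

Prune $\mathcal D$, and each of its finitely many distinct left premises of $\mathsf{cp}$, at the lowest roots of boxes. The resulting trees are finite by König's lemma. Let $\mathfrak B$ consist of the pruned boxes. The relation "is a leaf of a call of" has no cycle on $\mathfrak B$, since a cycle would give a branch through infinitely many left premises of $\mathsf{cp}$. So levels exist.

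Finally, a regular box has finitely many distinct suffixes, and each determines its first call and the next suffix. (Calls and suffixes are taken together with the matching of their conclusions to the doors. There are finitely many matchings.) ∎

In particular, the ranks of the formulas of $\mathcal D$ have a bound $r$.

In this section we allow a cut to commute with another cut. We also allow *multiple absorption*, which infers $\Delta,?\Gamma$ from $\Delta,\Gamma,?\Gamma$ and counts as **one** rule. Its semantics is that of the corresponding sequence of absorptions.

**Definition 4.2 (Blocks and states).** A *tail* is a suffix $\langle\mathcal D_j,\mathcal D_{j+1},\dots\rangle$ of a box in $\mathfrak B$, up to substitution of linear formulas. Its *offset* is $j$. A *block* is a tail or a cut between two blocks.

A *state* is a finite tree of rules whose leaves are $\mathsf{ax}$, $1$ or blocks, and whose formulas have rank at most $r$. Its *level* is the largest level of its tails, or $0$ if it has none. Its *size* counts one for each inner rule, including the cuts that form blocks, and one for each formula in the conclusion of an axiom, a rule $1$ or a tail.

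By induction, the conclusion of a state is no longer than its size.

A block $\mathcal K$ has a conclusion $?\Gamma,!A$, and we regard it as acting on all these doors. Its *head* is obtained by replacing each tail by its first call. Its *rest* is obtained by increasing each offset by one. Zip steps give
$$\mathcal K\approx\mathsf{cp}(\mathrm{head}\,\mathcal K,\ \mathrm{rest}\,\mathcal K).$$
Replacing the left side by the right is called *opening* $\mathcal K$. The head is a state of lower level, with zero offsets, and its size is linear in the number of tails of $\mathcal K$.

A machine stores a state by its rule names, the links between formula occurrences, the rank of each occurrence, and a box name and offset for each tail. It stores no formulas, so by (L1) substitutions cost nothing. To open a block it asks an *oracle* which of the finitely many calls of a given box has a given index.

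### 4.2. Eliminating cuts by rank

**Lemma 4.3 (Key Lemma).** For each $d$ there is a polynomial-time oracle algorithm that turns any state of level at most $d$, with zero offsets, into an equivalent state of level at most $d$ with no cuts outside blocks.

*Proof.* We use induction on $d$. In this proof, "cut" means a cut outside blocks. The algorithm performs rounds $\rho=r,\dots,0$. Round $\rho$ starts with all cuts of rank at most $\rho$ and ends with all cuts of rank below $\rho$. Since $r$ is constant, it suffices to bound the time of one round polynomially in its initial size $n$.

*The round.* Heads produced during the round are *frozen*: we treat them as leaves until its end. Call absorptions and rules $\mathsf{cp}$ *triggers*, provided they lie outside blocks and frozen heads.

While there is an unfrozen cut of rank $\rho$, take the leftmost one and *chase* it. That is, commute it upwards until one premise is an axiom or both act on the cut formula, and then proceed as follows.

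- **(a)** If a premise is an axiom or a weakening, or the cut formula is not a $!$- or $?$-formula, perform the principal step. A block is erased like a $\mathsf{cp}$. The chase ends.
- **(b)** If both premises are blocks, regard the cut as a block. The chase ends.
- **(c)** Otherwise, at least one premise ends with a trigger. Open the other if it is a block, and perform a pop or a zip. In a pop, use a single multiple absorption for the $?$-doors of the $\mathsf{cp}$ and the remaining formulas of the old absorption. One of the two new cuts has rank $\rho-1$. Continue chasing the other.

When no such cut remains, apply the algorithm for $d-1$ to each frozen head. If $d=0$ there are none. All cuts now have rank below $\rho$, and every operation has preserved $\approx$.

*A chase never reaches a frozen head.* Each formula in the conclusion of a new head descends to a door of the opened block, and has smaller rank than that door. If the door descends to a cut formula, then by (L1) the formula has rank below $\rho$. Otherwise it descends to the end-sequent, and it continues to do so. In neither case can it become a cut formula of rank $\rho$.

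*The count.* Each chase lowers the total number of unfrozen cuts of rank $\rho$ and unfrozen rules $\otimes,⅋,\forall,\exists$. So there are at most $n$ chases.

Case (c) removes at least one trigger from above the chased cut and puts at most one below it. So there are never more than $n$ triggers between operations, and (c) occurs at most $n$ times in a chase. Hence there are at most $n^2$ openings.

The number of unfrozen tails never grows, so each head has size $O(n)$. Only openings increase the size. In particular, an erasure replaces a subtree by fewer weakenings than the length of its conclusion. The size therefore stays in $O(n^3)$ during the chases, and offsets grow by at most $n^2$.

Each commutation lowers the size above the chased cut, so the chases take polynomial time. The round ends with at most $n^2$ runs of the algorithm for $d-1$, on states of size $O(n)$. ∎

### 4.3. The soundness theorem

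**Theorem 4.4 (Soundness).** Item 1 of Theorem 1.1 holds.

*Proof.* Let $\mathcal D$ represent $f$. By Lemma 3.2, $\mathcal D\,\underline{x_1}\cdots\underline{x_k}\approx\underline{f(\vec x)}$. Unfolding preserves this equivalence. So we may assume that $\mathcal D\in\mathsf{wrPLL}^\infty_{2\ell}$, and that $\mathcal D$ is regular when $\mathbf C=\mathbf{FP}$.

The left side is a state of fixed level and size $O(|\vec x|+1)$. Apply the Key Lemma. Since $\mathbf S$ contains no $!$ once implications are expanded, (L2) shows that the result has no blocks and no $\mathsf{cp}$. It is thus a finite cut-free derivation with the pattern of $\underline{f(\vec x)}$, and we read $f(\vec x)$ from (1).

The queried indices are bounded by the running time, which is polynomial in $|\vec x|$. The answers to all queries up to that bound form a polynomial advice. If $\mathcal D$ is regular, the answers are eventually periodic and no advice is needed. ∎

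The same algorithm shows why padding cannot be avoided.

**Proposition 4.5 (Output length).** If $f$ is representable in any of the four systems, then $|f(\vec x)|$ depends only on $|x_1|,\dots,|x_k|$.

*Proof.* Run the algorithm on two inputs with the same lengths. The initial states differ only in the Boolean constants that encode the input letters. Each constant has a single conclusion, of rank $0$, so no chase of positive rank enters it. Hence rounds $r,\dots,1$ perform the same operations on both states.

Round $0$ neither creates nor removes absorptions. So the two results absorb the same number of formulas. By (1), this number is the output length. ∎

The function that deletes all zeros is in $\mathbf{FP}$, but it sends $0$ and $1$ to words of different lengths. It is therefore not representable.

## 5. Completeness

We build a program that is correct up to $\approx$, and then show that cut elimination reaches exactly the required derivation.

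### 5.1. Terms and data types

We use linear $\lambda$-terms as notation for derivations. A term of type $A$ with free variables of types $A_1,\dots,A_k$, each used once, denotes a derivation of $A_1^\perp,\dots,A_k^\perp,A$. Variables are axioms. The constructors $\lambda,\Lambda,\otimes,I$ are the rules $⅋,\forall,\otimes,1$. Application, instantiation $M[L]$ with $L$ linear, and $\mathsf{let}$ are cuts against the dual rules. We write $M;N$ for $\mathsf{let}\ I=M\ \mathsf{in}\ N$, and allow tuples in binders.

Absorption gives $\mathsf{pop}:{!A}\multimap A\otimes{!A}$, and weakening gives $\mathsf{drop}:{!A}\multimap1$. Promotion of closed terms gives streams $\langle M_0,M_1,\dots\rangle$ and constant streams $!M$. For closed $N:A\multimap B$, promotion of $Nx$ gives $\mathsf{map}\,N:{!A}\multimap{!B}$.

By Lemma 3.2, the $\beta$-rules and the commutations of $\mathsf{let}$ hold up to $\approx$. The exponential steps give
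$$\mathsf{pop}\langle M_0,M_1,\dots\rangle\approx M_0\otimes\langle M_1,\dots\rangle,\qquad\mathsf{drop}\langle M_0,\dots\rangle\approx I,\qquad\mathsf{map}\,N\,(!M)\approx{!(NM)},$$
$$\mathsf{pop}(\mathsf{map}\,N\,u)\approx\mathsf{let}\ v\otimes u'=\mathsf{pop}\,u\ \mathsf{in}\ Nv\otimes\mathsf{map}\,N\,u',\qquad\mathsf{drop}(\mathsf{map}\,N\,u)\approx\mathsf{drop}\,u.$$

An alphabet $\Sigma$ with $s$ letters has the type $\mathbf\Sigma=\forall X.\,X^{\otimes s}\multimap X^{\otimes s}$. Its $i$-th letter is encoded by exchanging components $1$ and $i$. The type $\mathbf B$ is the case $s=2$.

**Lemma 5.1 (Tables, after [9]).** Every function between finite products of alphabets is computed up to $\approx$, in curried form, by a closed term without exponentials.

*Proof.* The term $\mathsf{del}$ erases a letter $a$ by applying $a[1]$ to $I\otimes\cdots\otimes I$ and consuming the components. Tuples are erased componentwise. A term computing a function is erased by applying it to fixed letters and erasing the result.

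Use induction on the number of arguments. With none, take a tuple of letters. Otherwise let $M_1,\dots,M_s:L$ compute the functions obtained by fixing the first argument. On input $a$, form $a[L](M_1\otimes\cdots\otimes M_s)$, keep the first component and erase the others. ∎

Words over $\Sigma$ have the type $\mathbf W$, defined like $\mathbf S$ with $\mathbf\Sigma$ in place of $\mathbf B$. Write $\mathsf{let}\ u_1,\dots,u_m\leftarrow u$ for popping $m$ elements and dropping the rest. For either kind of word, at any instance of its type,
$$\underline{a_1\cdots a_m}\ \approx\ \lambda u\,z.\ \mathsf{let}\ u_1,\dots,u_m\leftarrow u\ \mathsf{in}\ u_1\,\underline{a_1}\,(\cdots(u_m\,\underline{a_m}\,z)).\tag{2}$$
By the stream equations, supplying $!N$ for $u$ replaces each $u_i$ by $N$ and removes the $\mathsf{let}$. Supplying $\mathsf{map}\,N\,u$ replaces each $u_i$ in the body by $Nu_i$. Also, the term
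$$\mathsf{cons}=\lambda a\,y.\,\Lambda X.\,\lambda u\,z.\ \mathsf{let}\ v\otimes u'=\mathsf{pop}\,u\ \mathsf{in}\ v\,a\,(y[X]\,u'\,z)$$
satisfies $\mathsf{cons}\,\underline a\,\underline w\approx\underline{aw}$.

### 5.2. Polynomial clocks

**Lemma 5.2 (Clocks).** For each closed $g:C\multimap C$ and polynomial $p$, there are a formula $K$ and closed terms $\mathsf{start}:K$, $\mathsf{tick}:K\multimap K$ and $\mathsf{val}:K\multimap C\multimap C$ such that, for all $n$,
$$\mathsf{val}\,(\mathsf{tick}^n\,\mathsf{start})\approx g^{p(n)}.$$

*Proof.* Use induction on the degree of $p$. If $p$ is constant, take $K=C\multimap C$ and $\mathsf{start}=g^{p(0)}$, and let the other two terms be identities.

Otherwise $p(n+1)-p(n)$ has natural coefficients and lower degree. Let $K',\mathsf{start}',\mathsf{tick}',\mathsf{val}'$ be its clock, and put
$$\begin{aligned}
K&=(C\multimap C)\otimes{!K'},\qquad\mathsf{start}=g^{p(0)}\otimes{!\mathsf{start}'},\qquad\mathsf{val}=\lambda e\otimes u.\ \mathsf{drop}\,u;\,e,\\
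\mathsf{tick}&=\lambda e\otimes u.\ \mathsf{let}\ v\otimes u'=\mathsf{pop}\,u\ \mathsf{in}\ (e\circ\mathsf{val}'\,v)\otimes\mathsf{map}\,\mathsf{tick}'\,u'.
\end{aligned}$$
Induction on $n$ gives $\mathsf{tick}^n\,\mathsf{start}\approx g^{p(n)}\otimes{!((\mathsf{tick}')^n\,\mathsf{start}')}$. ∎

### 5.3. Encoding Turing machines with advice

Let $f\in\mathbf C$ satisfy $|f(\vec x)|=q(n)$, where $n=|\vec x|$. We compute $f$ on a machine with one two-way infinite tape, initialised as follows.

- Cells $1,\dots,\ell$ hold $x_1\#\cdots x_k\#\triangleleft$, where $\triangleleft$ marks the head in its initial state.
- Cells beyond $\ell$ hold the blank $\square$.
- Cells $0,-1,-2,\dots$ hold a fixed sequence $\alpha_0,\alpha_1,\dots$. It lists all advice words in order, each preceded by a special separator. If $\mathbf C=\mathbf{FP}$, it is blank.

The advice for length $n$ lies within polynomial distance. So we may assume that the machine halts within $p(n)$ steps, for a polynomial $p$, with the reverse of $f(\vec x)$ in cells $1,\dots,q(n)$ and its head elsewhere.

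Record the state in the scanned cell, and let $\Sigma\supseteq\{0,1,\#,\square\}$ be the resulting alphabet. A function $\delta\colon\Sigma^3\to\Sigma$ gives the next content of cell $i$ from the contents of cells $i-1,i,i+1$. It leaves halted configurations unchanged.

**Lemma 5.3 (Encoding).** For some formula $A$ there is a term $M:\mathbf W$ with free variables $y_1,\dots,y_k:\mathbf S[A]$ such that, for all $\vec x$, the term $M[\underline{x_1}/y_1,\dots,\underline{x_k}/y_k]$ is equivalent to the encoding of $f(\vec x)$ in $\mathbf W$. Its rules $\forall$ introduce only closed formulas different from $\mathbf B$. It belongs to $\mathsf{nuPLL}_{2\ell}$, and to $\mathsf{PLL}_{2\ell}$ if $\mathbf C=\mathbf{FP}$.

*Proof.* A tape segment $w$ and an output word $o$ are stored together in the type
$$\mathbf T=\forall X.\,{!(\mathbf\Sigma\multimap X\multimap X)}\multimap X\multimap X\otimes\mathbf W$$
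as $\lceil w,o\rceil=\mathsf{pair}\,\underline w\,\underline o$, using
$$\begin{aligned}
\mathsf{pair}&=\lambda y\,o.\,\Lambda X.\,\lambda u\,z.\ (y[X]\,u\,z)\otimes o,\\
\mathsf{out}&=\lambda t.\ \mathsf{let}\ x\otimes o=t[1]\,(!(\lambda a\,z.\,\mathsf{del}\,a;z))\,I\ \mathsf{in}\ x;o.
\end{aligned}$$
By (2), $\mathsf{out}\lceil w,o\rceil\approx\underline o$.

*One sweep.* Let $\tau$ be a table for $(a,b,c)\mapsto(\delta(a,b,c),a,b)$. Put
$$\begin{aligned}
\mathsf{cell}={}&\lambda v\,a\,(x\otimes b\otimes c).\ \mathsf{let}\ a'\otimes b'\otimes c'=\tau\,a\,b\,c\ \mathsf{in}\ (v\,a'\,x)\otimes b'\otimes c',\\
\mathsf{sweep}_R={}&\lambda t.\,\Lambda X.\,\lambda u\,z.\\
&\mathsf{let}\ (x\otimes b\otimes c)\otimes o=t[X\otimes\mathbf\Sigma\otimes\mathbf\Sigma]\,(\mathsf{map}\,\mathsf{cell}\,u)\,(z\otimes\underline\square\otimes\underline\square)\\
&\mathsf{in}\ \mathsf{del}\,c;\ x\otimes(R\,b\,o).
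\end{aligned}$$
The instantiation is linear. Let $\mathsf{step}$ be the sweep with $R=\lambda b\,o.\,\mathsf{del}\,b;o$, and let $\mathsf{emit}$ be the sweep with $R=\mathsf{cons}$.

For a nonempty word $w=a_1\cdots a_m$, define $w'=a'_1\cdots a'_m$ by $a'_i=\delta(a_i,a_{i+1},a_{i+2})$, where $a_{m+1}=a_{m+2}=\square$. The iteration (2) reads $w$ from the right. After reading $a_i$, it has written $a'_i\cdots a'_m$ and holds $a_i,a_{i+1}$. Therefore
$$\mathsf{step}\lceil w,o\rceil\approx\lceil w',o\rceil,\qquad\mathsf{emit}\lceil w,o\rceil\approx\lceil w',a_1o\rceil.$$
At time $t$ all cells beyond $\ell+t$ are blank. So if $w$ lists cells $j,\dots,\ell+t$ at time $t$, then $w'$ lists cells $j+1,\dots,\ell+t+1$ at time $t+1$.

*Reading the input.* Put
$$\mathsf{load}=\lambda y\otimes u.\ \mathsf{let}\ a\otimes u'=\mathsf{pop}\,u\ \mathsf{in}\ (\mathsf{cons}\,a\,y)\otimes u'.$$
Take clocks for $(\mathsf{load},p)$, $(\mathsf{step},p)$ and $(\mathsf{emit},q)$, of types $K_1,K_2,K_3$, and let $A=\mathbf W\otimes K_1\otimes K_2\otimes K_3$. Let $\mathsf{read}:\mathbf B\multimap A\multimap A$ convert its bit to a letter by a table, prepend that letter to the word, and tick each clock.

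Begin with the one-letter word $\triangleleft$ and the three starting clocks. For $i=k,\dots,1$, prepend $\#$ and apply $y_i\,(!\mathsf{read})$. On input $\vec x$ this yields the word $x_1\#\cdots x_k\#\triangleleft$ and clocks with values $\mathsf{load}^{p(n)}$, $\mathsf{step}^{p(n)}$ and $\mathsf{emit}^{q(n)}$.

*Running the machine.* The term $M$ continues as follows.

1. Apply $\mathsf{load}^{p(n)}$ to the word and the stream $\langle\underline{\alpha_0},\underline{\alpha_1},\dots\rangle$, then drop the stream. The word now lists cells $1-p(n),\dots,\ell$ at time $0$.
2. Pair it with the empty output and apply $\mathsf{step}^{p(n)}$. The segment now starts at cell $1$, and the machine has halted.
3. Apply $\mathsf{emit}^{q(n)}$ and then $\mathsf{out}$. Cells $1,\dots,q(n)$ are successively prepended to the output, which becomes $f(\vec x)$.

The rules $\forall$ introduce only $\mathbf\Sigma$, $\mathbf W$ and $\mathbf T$. The only stream that may be nonconstant is $\alpha$. ∎

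### 5.4. Normalisation and the completeness theorem

It remains to convert from $\mathbf W$ to $\mathbf S$, and to obtain the exact derivation $\underline{f(\vec x)}$ using only the steps of Section 2.2.

Let $h:\mathbf\Sigma\multimap\mathbf B$ be a table that sends the letters $0,1$ to the corresponding Booleans. Let $F=\mathbf B\otimes(X\otimes X^\perp)$. Let $G=\otimes(\mathsf{ax},\otimes(\mathsf{ax},\mathsf{ax}))$ be the derivation of $F,\mathbf B^\perp,X^\perp,X$ that is the cut-free form of the term $v\,b\,x$.

Let $P$ be the promotion of $\lambda a\,x.\,\mathsf{cut}(h\,a,G)$, where the cut is on $\mathbf B$. Its conclusion is $?F,\ !(\mathbf\Sigma\multimap X\multimap X)$. Name the first door $u$ and put
$$\mathcal D=\lambda y_1\cdots y_k.\,\Lambda X.\,\lambda u\,z.\ M[X]\,P\,z.$$
Since $P\approx\mathsf{map}\,(\lambda v\,a\,x.\,v\,(h\,a)\,x)\,u$, Lemma 5.3 and (2) give
$$\mathcal D\,\underline{x_1}\cdots\underline{x_k}\approx\underline{f(\vec x)}.\tag{3}$$

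**Lemma 5.4 (Normalisation).** Both $\mathcal D$ and its unfolding represent $f$.

*Proof.* One argument covers both. Reduce the $k$ outer applications, and commute the cuts above the rules for $\Lambda X.\lambda u\,z$. Above these three rules is a proof of $?F,X^\perp,X$. By (3) it has an experiment, so it has finitely many exposed rules.

We postpone all steps involving the rules of the copies of $G$. Until then, two properties persist.

- **(i)** Above the end formula $?F$, the rules acting on its ancestors are promotions, absorptions, weakenings and copies of $G$. The formula $F$ of every copy of $G$ descends to it. Indeed, no ancestor of $?F$ is cut or lies in an axiom outside $G$, and the exponential steps put only promotions, absorptions and weakenings on it.
- **(ii)** Every rule $\forall$ introducing $\mathbf B$ is the root of a Boolean constant. Indeed, a constant has no context, so no cut commutes into it. The other rules $\forall$ introduce different closed formulas, which substitution does not change.

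A *cluster* is a tree of cuts whose leaves are copies of $G$ and Boolean constants, with at least one $G$.

*Eliminating cuts outside clusters.* Take a topmost exposed cut outside clusters. Commute it upwards, without entering clusters, until one premise is an axiom or each premise is a cluster or acts on the cut formula.

If a premise is an axiom, or neither is a cluster, perform the principal step. By Lemma 3.2 this lowers the weight of the experiment.

Otherwise a cluster is cut on $X$, $X^\perp$ or $\mathbf B^\perp$, by (i). The other premise is then a cluster or, by (ii), a constant. So the cut now belongs to a cluster. The weight is unchanged, and there are fewer exposed cuts outside clusters.

This process therefore terminates. By (L2) no exposed promotion remains, so the result is finite and has no promotions. By (i), it consists of absorptions and one weakening, followed by an axiom on $X$ or a single cluster.

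*Eliminating the cluster.* Each copy of $G$ has its $\mathbf B^\perp$ cut against a constant. The cuts connect the copies as a tree, and each copy has one $X$ and one $X^\perp$. So the copies form a path between the end formulas $X$ and $X^\perp$.

Take the copy carrying the end formula $X$. Commute the cuts below it, topmost first, above its two tensors, and remove the resulting cuts against its axioms. This gives $\otimes(\underline b,\otimes(\mathcal E,\mathsf{ax}))$, where $\mathcal E$ is an axiom or a cluster of the remaining copies. Repeat with $\mathcal E$.

The final derivation has the form of an encoded word, except possibly for which absorbed formula each tensor introduces. By (3) it has the pattern of $\underline{f(\vec x)}$. By (1), that pattern determines both this correspondence and the letters. So the derivation is $\underline{f(\vec x)}$. ∎

**Theorem 5.5 (Completeness).** Item 2 of Theorem 1.1 holds.

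*Proof.* The derivation $\mathcal D$ belongs to $\mathsf{nuPLL}_{2\ell}$, and its unfolding to $\mathsf{wrPLL}^\infty_{2\ell}$. If $\mathbf C=\mathbf{FP}$, they belong to $\mathsf{PLL}_{2\ell}$ and $\mathsf{rPLL}^\infty_{2\ell}$. Apply Lemma 5.4. ∎

## 6. Conclusion and future work

Theorems 4.4 and 5.5 establish the characterisation for all four systems. Soundness uses the global conditions only to obtain a finite presentation. Completeness uses a finite experiment to make reduction terminate. Neither needs infinitary rewriting.

One question remains about unpadded outputs. Proposition 4.5 shows that their length must be a function of the input lengths, and Theorem 5.5 allows any polynomial in the total length. We have not determined exactly which other length functions can occur.
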